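\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sE}{\mathscr E}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
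\newcommand{\bU}{\mathbf U}
\newcommand{\inn}{\mathbf 1_{\rm in}}
\newcommand{\out}{\mathbf 1_{\rm out}}

\begin{document}

\title[Converging expansions on the optimal range]{Converging expansions for self-similar perturbations of a cone: analytic data and the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for the Poisson equation in a domain that is modified in a self-similar way, at scale $\eps$, near a conical point. Costabel, Dalla Riva, Dauge and Musolino proved that the two-scale expansion of the solution converges for small $\eps$ in two situations: in plane sectors with analytic right-hand side, after certain terms are grouped in pairs, and in cones of any dimension when the right-hand side vanishes near the vertex. We prove convergence for every open cone in $\R^n$, every perturbation and every right-hand side analytic at the vertex, with no regularity assumption on the boundaries. It holds in energy norm and uniformly for all $\eps<\eps_0$, where $\eps_0$ is the scale at which the perturbation fills the ball in which the domain is conical and the Taylor series of the right-hand side converges. This range is optimal for each cone. Without grouping, a fixed subsequence of partial sums converges on the same range, and the optimal radius of normal convergence is $\eps_0\re^{-\delta}$, where $\delta$ is a resonance index of the cone. For a plane sector of opening $\omega\notin\pi\mathbb Q$ we have $\delta=\limsup_m m^{-1}\log(1/|\sin m\omega|)$.
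\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

If a domain is modified inside a ball of small radius $\eps$, the solution of an elliptic problem can be expanded in functions of the slow variable $x$ and of the fast variable $x/\eps$. Matched and compound asymptotics \cite{Il92,MNP,DTV} produce such expansions to any order, but do not tell how the remainders grow with the order. For interior holes, Lanza de Cristoforis \cite{La08} showed that the series converge when $\eps$ is small; see \cite{DMR,FA} for later developments.

Costabel, Dalla Riva, Dauge and Musolino \cite{CDDM17} treated Lipschitz holes shrinking to the vertex of a plane sector of opening $\omega$, with a right-hand side analytic at the vertex. Their main result \cite[Theorem 4.5]{CDDM17} gives an $\eps_1>0$ below which the two-scale expansion converges, provided that nearly equal powers $\eps^m$ and $\eps^{j\pi/\omega}$ are kept together. In \cite{CDDM24}, the closest earlier work, the same authors reach cones of any dimension without regularity assumptions. There the right-hand side must vanish near the vertex, the first Dirichlet eigenvalue of the cross-section must be positive, and $\eps$ must again be sufficiently small. Analytic right-hand sides are explicitly left for future work.

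We remove these three restrictions. We also determine the optimal range of convergence, with and without grouping of terms.

\subsection{Geometric setting}
Let $n\ge2$. We write $B_r$ for the open ball of center $0$ and radius $r$ in $\R^n$, $B=B_1$, $\Sp=\partial B$, and $x=r\vartheta$ with $r=|x|$. As in \cite{CDDM24}, the geometry is given by three sets:
\begin{enumerate}
\item a \emph{cone} $\Gamma=\{r\vartheta: r>0,\ \vartheta\in G\}$, where $G\subset\Sp$ is open and nonempty;
\item a bounded open set $\Omega$ with $\Omega\cap B_{r_0}=\Gamma\cap B_{r_0}$;
\item an open set $P$, the \emph{pattern}, with $P\setminus\overline B_{R_0}=\Gamma\setminus\overline B_{R_0}$.
\end{enumerate}
Nothing else is assumed. The perturbed domains are
\[
 \Omega_\eps=(\Omega\setminus\overline B_{\eps R_0})\cup(\eps P\cap B_{r_0}),\qquad 0<\eps<\eps_0:=r_0/R_0 .
\]
This covers perforations, cracks and rounded corners. It also covers interior holes ($G=\Sp$), since removing the origin does not change $H^1_0$. After dilating $\Omega$ and $P$ we may and do assume
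\[
 r_0=R_0=\eps_0=1 .
\]

\subsection{Dirichlet problems and multiscale expansions}
We consider the solutions of
\begin{equation}\label{eq:pb}
 -\Delta u_\eps=f\ \text{ in }\Omega_\eps,\quad u_\eps\in H^1_0(\Omega_\eps),
 \qquad\quad -\Delta u_0=f\ \text{ in }\Omega,\quad u_0\in H^1_0(\Omega).
\end{equation}
We assume that $f\in L^2(\Omega)$ and that
\begin{equation}\label{eq:f}
 f=\sum_{m\ge2}F_m\ \text{ in }\Gamma\cap B,\qquad \limsup_{m\to\infty}\|F_m\|_{L^\infty(\Sp)}^{1/m}\le1,
\end{equation}
where $F_m$ is a homogeneous polynomial of degree $m-2$. The series defines $f$ on all of $B$. Any $f$ that is analytic at $0$ satisfies \eqref{eq:f} if $r_0$ is suitably chosen before the dilation. In the notation of \cite{CDDM17} one can take $r_0=\min\{\rho_0,M_f^{-1}\}$ and $R_0=\rho_0'$.

Let $0\le\mu_1\le\mu_2\le\dots$ be the Dirichlet eigenvalues of the Laplace--Beltrami operator on $G$, and $(\psi_j)$ an orthonormal basis of eigenfunctions. Put
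\[
 \nu_j=\sqrt{\mu_j+\tfrac{(n-2)^2}4},\qquad \lambda_j=\nu_j-\tfrac{n-2}2,\qquad \lambda_j^*=\nu_j+\tfrac{n-2}2 .
\]
The functions $h_j^+=r^{\lambda_j}\psi_j$ and $h_j^-=r^{-\lambda_j^*}\psi_j$ are harmonic in $\Gamma$. Let $E$ be the set of all finite sums of numbers $\lambda_j$ and $\lambda_j^*$, including $0$. We have $\nu_1>0$ unless $n=2$ and $G=\Sp$. When $\nu_1>0$, the expansion has the form
\begin{equation}\label{eq:intro}
 u_\eps(x)\simeq u_0(x)+\sum_{\beta\in E+\N}\eps^\beta\big(u_\beta(x)+U_\beta(x/\eps)\big),
\end{equation}
with additional terms in $\eps^\beta\log\eps$ if some $\lambda_j$ is an integer. Its coefficients contain the small denominators $\lambda_j-m$.

\subsection{Convergence analysis}
Our results are as follows. In (A)--(C) we assume $\nu_1>0$.
\begin{itemize}
\item[(A)] After powers $\eps^{e+m}$ and $\eps^{e+\lambda_j}$ with $|\lambda_j-m|<\frac12$ are grouped in pairs, the series converges normally, in energy norm and in $L^\infty$, for all $0<\eps<1$ (Theorem \ref{th:main}). Pairs suffice, although many $\lambda_j$ may cluster around one integer.
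\item[(B)] There are levels $N_k\in[k,k+1]$, depending only on the cone, such that the series \eqref{eq:intro} truncated at $N_k$ has an error at most $C_\theta(\eps/\theta)^{N_k}$ whenever $\eps\le\theta<1$ (Theorem \ref{th:step}).
\item[(C)] The ungrouped series converges normally for $\eps<\re^{-\delta}$, with $\delta$ defined in \eqref{eq:delta}. For every cone, both radii $1$ and $\re^{-\delta}$ are optimal (Theorem \ref{th:sharp}). In a plane sector with $\delta>0$, the radius $\re^{-\delta}$ is attained in \emph{every} geometry of \cite{CDDM17} with $R_0$ minimal. In \cite[Appendix B]{CDDM17}, divergence was established for the corner expansion of $u_0$.
\item[(D)] For interior holes in the plane, the series in powers of $\eps$, whose coefficients are rational in $\log\eps$, also converges for all $0<\eps<1$ (Theorem \ref{th:plane}).
\end{itemize}
The proof has four steps, one for each section.

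{\sc Step 1.} We expand $u_0$ at the vertex of an arbitrary cone. Small denominators are absorbed in divided differences. This device goes back to \cite{BD,Da84} and is used for plane sectors in \cite{CDDM17}.

{\sc Step 2.} We reduce \eqref{eq:pb} to an equation on $\Sp$ involving two reflection operators, one for $\Omega$ and one for $P$. In the norm $(\sum\nu_ja_j^2)^{1/2}$ both are contractions, whatever the geometry. They are Cayley transforms of nonnegative operators, as in the domain decomposition methods of Lions \cite{Li} and Despr\'es \cite{De}.

{\sc Step 3.} We expand the resulting Neumann series in powers $\eps^e$, $e\in E$. The functions $h_j^\pm$, the set $E$ and a Neumann series are used in \cite{CDDM24}, where terms are estimated one by one and $\eps$ has to be small. We use instead the mean value formula for general Dirichlet series (cf.\ \cite{HR}), which keeps the cancellations and gives bounds linear in $e$. Since $E$ has subexponential growth, convergence on the whole range follows.

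{\sc Step 4.} When $\nu_1=0$, we eliminate the constant mode and show that the rank-one correction it produces preserves contractivity.

Optimality in (C) refers to the class of admissible data; particular data may give a larger radius. We compute $\delta$ for plane sectors only (Appendix \ref{app}). Since the boundaries are arbitrary, we work with the energy and uniform norms rather than the weighted fractional norms of \cite{CDDM17}. For Lipschitz boundaries, fractional norms are recovered in the inner and outer expansions (Corollary \ref{cor:io}).

\section{Unperturbed problem on a cone}\label{s:1}

This section includes the case $\nu_1=0$. Functions are real, and elements of $H^1_0$ spaces, in particular the $\psi_j$, are extended by zero. Comparison with the eigenvalues of $\Sp$ gives
\begin{equation}\label{eq:weyl}
 \#\{j:\lambda_j\le t\}\le C(1+t)^{n-1}.
\end{equation}

\subsection{Separation of variables}
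Let $W=\{v\in H^1_{\rm loc}(\R^n):\nabla v\in L^2(\R^n)\}$, with $\|v\|_W^2=\|\nabla v\|_{L^2}^2+\|v\|^2_{L^2(B)}$. Let $\cX=W\cap L^\infty(\R^n)$, with
\[
 \|v\|_\cX=\|\nabla v\|_{L^2(\R^n)}+\|v\|_{L^\infty(\R^n)} .
\]
We write $(v,\phi)=\int\nabla v\cdot\nabla\phi$, and $T$ for the trace on $\Sp$. For an open set $O$, $V(O)$ is the closure of $C_c^\infty(O)$ in $W$; it equals $H^1_0(O)$ if $O$ is bounded. We denote by $\inn$ and $\out$ the characteristic functions of $B$ and of its complement.

Let $\cH$ be the space of $a=\sum a_j\psi_j\in L^2(G)$ such that $\|a\|^2=\langle a,a\rangle<\infty$, where
\[
 \langle a,b\rangle=\sum_j\nu_ja_jb_j .
\]
Let $\cH_e$ be the span of the $\psi_j$ with $\lambda_j\le e$. We put
\[
 h^\pm a=\sum_j a_jh_j^\pm,\qquad Ha=\inn\, h^+a+\out\, h^-a .
\]

\begin{lemma}\label{lem:sep}
Let $a\in\cH$. Then $Ha\in V(\Gamma)$, and the following holds.
\begin{itemize}
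\item[(i)] If $v$ belongs to $V(\Gamma)$, $V(\Omega)$ or $V(P)$, then $Tv\in\cH$ and $\|Tv\|\le\|\nabla v\|_{L^2}$.
\item[(ii)] If $v$ belongs to $V(\Gamma)$ or $V(\Omega)$, then $\inn(v-HTv)\in V(\Gamma\cap B)$ and
\[ \textstyle\int_B\nabla Ha\cdot\nabla v=\sum_j\lambda_ja_j(Tv)_j. \]
\item[(iii)] If $v$ belongs to $V(\Gamma)$ or $V(P)$, then $\out(v-HTv)\in V(\Gamma\setminus\overline B)$ and
\[ \textstyle\int_{|x|>1}\nabla Ha\cdot\nabla v=\sum_j\lambda_j^*a_j(Tv)_j. \]
\end{itemize}
\end{lemma}

\begin{proof}
By orthogonality, the energies of $Ha$ inside and outside $B$ are $\sum\lambda_ja_j^2$ and $\sum\lambda_j^*a_j^2$. Cutting off $H\psi_j$ near $0$ and near infinity (logarithmically if $\nu_j=0$) shows that $Ha\in V(\Gamma)$.

By density it suffices to prove (i)--(iii) for test functions $v$. Since $\Omega$ and $P$ are open, $\Omega\cap\overline B\subset\Gamma$ and $P\setminus B\subset\Gamma$. So in the region concerned by (ii) or (iii) we have $v=\sum v_j(r)\psi_j$, with convergence in energy. For a single mode, (ii) and (iii) follow from the same cutoff and an integration by parts in $r$. In particular the energy of $v$ in that region is at least the energy of $HTv$. As $\lambda_j^*\ge\nu_j$, this proves (i) for $\Gamma$ and $P$. For $\Omega$ we add the inequality
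\[
 \int_{|x|>1}|\nabla v|^2\ge(n-2)\int_\Sp v^2,
\]
obtained by expanding $\int_{|x|>1}\big|\nabla v+(n-2)v\,x/|x|^2\big|^2\ge0$, and we use $\lambda_j+n-2=\lambda_j^*$.
\end{proof}

\begin{definition}
Let $O,Q\subset\R^n$ be open. A function $v\in H^1_{\rm loc}(Q)$ is an \emph{$O$-solution with source $F$ in $Q$} if $\chi v\in H^1_0(O)$ for all $\chi\in C^\infty_c(Q)$, and $-\Delta v=F$ in $O\cap Q$. For $R>1$, $\cY_R$ is the closed subspace of $H^1(B_R)\times L^\infty(B_R)$ formed by the pairs $(w,F)$ such that $w$ is a $\Gamma$-solution with source $F$ in $B_R$.
\end{definition}

This notion is local in $Q$ and depends only on $O\cap Q$. Testing with $\phi\,v(v^2+\eta^2)^{-1/2}$, $\phi\ge0$, and letting $\eta\to0$ shows that $-\Delta|v|\le|F|\mathbf 1_O$ in all of $Q$. The local bound for subsolutions \cite[Theorem 8.17]{GT} therefore gives, for $Q'\Subset Q$ and $Q$ bounded,
\begin{equation}\label{eq:sup}
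 \|v\|_{L^\infty(Q')}\le C(Q,Q')\big(\|v\|_{L^2(Q)}+\|F\|_{L^\infty(O\cap Q)}\big).
\end{equation}
Applying this to $Ha$ in $B$ and in the dilates of a shell, we get for every $R>1$
\begin{equation}\label{eq:supH}
 |Ha(x)|\le C_R\|a\|_{L^2(\Sp)}\qquad\text{if }|x|\le1/R\ \text{ or }\ |x|\ge R .
\end{equation}

\subsection{The corner expansion}
For $j\ge1$ and $m\ge2$ put $f_{jm}=\int_GF_m\psi_j$ and
\[
 \sE_{jm}(r)=\frac{r^m-r^{\lambda_j}}{m-\lambda_j}\quad(\lambda_j\ne m),\qquad
 \sE_{jm}(r)=r^m\log r\quad(\lambda_j=m).
\]
We have $|\sE_{jm}(r)|\le|\log r|\max\{r^m,r^{\lambda_j}\}$, and
\begin{equation}\label{eq:scal}
 r\sE_{jm}'(r)=m\sE_{jm}(r)+r^{\lambda_j},\qquad
 \sE_{jm}(\eps r)=\eps^m\sE_{jm}(r)+\sE_{jm}(\eps)r^{\lambda_j}.
\end{equation}

\begin{notation}
We call $(j,m)$ a \emph{pair} if $|\lambda_j-m|<\frac12$. The index set $\gA$ has three kinds of elements:
\begin{enumerate}
\item $\kappa=[j]$ with $j\ge1$, for which $|\kappa|=\lambda_j$ and $\sE_\kappa(\eps)=\eps^{\lambda_j}$;
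\item $\kappa=m$ with $m\ge2$, for which $|\kappa|=m$ and $\sE_\kappa(\eps)=\eps^m$;
\item the pairs $\kappa=(j,m)$, for which $|\kappa|=\min\{\lambda_j,m\}$ and $\sE_\kappa=\sE_{jm}$.
\end{enumerate}
We set $F_\kappa=0$ for indices of the first and third kind.
\end{notation}

Each $j$ belongs to at most one pair. So for $0<\eps,\theta<1$, by \eqref{eq:weyl},
\begin{equation}\label{eq:Ek}
 |\sE_\kappa(\eps)|\le(1+|\log\eps|)\,\eps^{|\kappa|},\qquad\sum_{\kappa\in\gA}\theta^{|\kappa|}<\infty .
\end{equation}

\begin{theorem}\label{th:corner}
There are functions $\Phi_\kappa$ on $\R^n$ such that, whenever $1<R<R'$,
\[
 \|(\Phi_\kappa,F_\kappa)\|_{\cY_R}\le C(R,R')\,R'^{\,|\kappa|},
\]
and such that for $\eps R<1$
\begin{equation}\label{eq:corner}
 \big(u_0(\eps\,\cdot),\,\eps^2f(\eps\,\cdot)\big)=\sum_{\kappa\in\gA}\sE_\kappa(\eps)\,(\Phi_\kappa,F_\kappa)\quad\text{in }\cY_R .
\end{equation}
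For a pair, $\Phi_{(j,m)}=-f_{jm}(\lambda_j^*+m)^{-1}h_j^+$.
\end{theorem}

\begin{proof}
In $\Gamma$ we have
\[
 -\Delta(r^m\psi_j)=(\lambda_j-m)(\lambda_j^*+m)r^{m-2}\psi_j,\qquad
 \Delta(\sE_{jm}(r)\psi_j)=(\lambda_j^*+m)r^{m-2}\psi_j .
\]
Accordingly we set
\[
 \Phi_m=\sum_{|\lambda_j-m|\ge1/2}\frac{f_{jm}\,r^m\psi_j}{(\lambda_j-m)(\lambda_j^*+m)}
 -\sum_{|\lambda_j-m|<1/2}\frac{f_{jm}\,\sE_{jm}(r)\psi_j}{\lambda_j^*+m}.
\]
Both $m$ and $\sqrt{\mu_j}$ are at most $\lambda_j^*+m$. Bessel's inequality and \eqref{eq:scal} thus give
\[
 \|\Phi_m(r\,\cdot)\|_{L^2(\Sp)}+r\|(\nabla\Phi_m)(r\,\cdot)\|_{L^2(\Sp)}
 \le C(1+|\log r|)(r^{m-1/2}+r^{m+1/2})\|F_m\|_{L^\infty(\Sp)}
\]
with $C$ independent of $m$ and $r$. Hence $\Phi_m$ is a $\Gamma$-solution with source $F_m$ in $\R^n$, and $\|\Phi_m\|_{H^1(B_R)}\le C_RR^m\|F_m\|_{L^\infty(\Sp)}$ for all $R>0$.

By \eqref{eq:f}, $\sum\Phi_m$ converges in $H^1(B_\rho)$ for each $\rho<1$, and $u_0-\sum\Phi_m$ is a $\Gamma$-solution with source $0$ in $B$. Lemma \ref{lem:sep}(ii), applied after dilation to $B_\rho$, shows that it equals $\sum c_jh_j^+$, with $|c_j|\le C_\rho\rho^{-\lambda_j}$ for all $\rho<1$. Put $\Phi_{[j]}=c_jh_j^+$. The estimates follow from $\|h_j^+\|_{H^1(B_R)}\le C_R(1+\lambda_j)R^{\lambda_j}$. Finally, \eqref{eq:corner} follows from the second identity in \eqref{eq:scal}, the convergence being absolute by \eqref{eq:Ek}.
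\end{proof}

\section{From the perturbed domain to an equation on the sphere}\label{s:2}

In Sections \ref{s:2} and \ref{s:3} we assume $\nu_1>0$. Then $\cH$ is a Hilbert space. By Lemma \ref{lem:sep}(i), $(\cdot,\cdot)$ is an inner product on $V(\Omega)$ and $V(P)$ whose norm is equivalent to that of $W$.

\subsection{Reflection operators}
For $O=\Omega$ or $P$, let $T_O^*:\cH\to V(O)$ be the adjoint of $T:V(O)\to\cH$ for this inner product. We define $\cK_O:\cH\to W$ and $\cR_O:\cH\to\cH$ by
\[
 \cK_O=2T_O^*-H,\qquad \cR_O=T\cK_O=2TT_O^*-I .
\]
Lemma \ref{lem:sep}(i) gives $0\le TT_O^*\le I$. Therefore
\begin{equation}\label{eq:contr}
 \cR_\Omega\text{ and }\cR_P\text{ are self-adjoint,}\qquad \|\cR_\Omega\|\le1,\quad\|\cR_P\|\le1 .
\end{equation}
The change of scale is described by the diagonal operators $D^+(\eps)\psi_j=\eps^{\lambda_j}\psi_j$ and $D^-(\eps)\psi_j=\eps^{\lambda_j^*}\psi_j$:
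\begin{equation}\label{eq:D}
 (h^+a)(\eps X)=(h^+D^+(\eps)a)(X),\qquad (h^-b)(x/\eps)=(h^-D^-(\eps)b)(x).
\end{equation}

\begin{lemma}\label{lem:out}
For $b\in\cH$ we have $\cK_\Omega b=h^+\cR_\Omega b$ in $B$. If $0<\eps<1$ and $b\in D^-(\eps)\cH$, then $h^-b+\cK_\Omega b$ is an $\Omega$-solution with source $0$ in $\{|x|>\eps\}$.
\end{lemma}

\begin{proof}
Let $v=2T_\Omega^*b$. Both $v$ and $HTv$ are orthogonal to $V(\Gamma\cap B)$, and $\inn(v-HTv)$ belongs to that space. So $v=HTv$ in $B$, which is the first claim.

By continuity it suffices to prove the second claim for $b=\psi_j$. Then $h^-b+\cK_\Omega b=v+d$ with $d=\inn(h_j^--h_j^+)$. Since $d$ vanishes on $\Sp$, we have $\chi d\in H^1_0(\Gamma\cap B)$ for $\chi\in C_c^\infty(\R^n\setminus\{0\})$. For $\phi\in C^\infty_c(\Omega)$, integration by parts gives $(d,\phi)=-(\lambda_j^*+\lambda_j)(T\phi)_j=-(v,\phi)$.
\end{proof}

On the pattern we need a source term. Given $(w,F)\in\cY_R$, let $\tilde w=\inn w+\out HTw$, and let $Y\in V(P)$ be defined by
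\begin{equation}\label{eq:Y}
 (Y,\phi)=2\langle Tw,T\phi\rangle+\int_BF\,(\phi-HT\phi)\qquad\forall\phi\in V(P).
\end{equation}
We set $\cZ(w,F)=Y-\tilde w$. This depends only on the restrictions of $w$ and $F$ to $B$, and $\cZ(h^+a,0)=\cK_Pa$.

\begin{lemma}\label{lem:in}
Let $(w,F)\in\cY_R$ and $Z=\cZ(w,F)$. Then $Z=h^-TZ$ outside $B$, and $w+Z$ is a $P$-solution with source $F$ in $B_R$. Moreover
\[
 \|Z\|_\cX+\|TZ\|\le C_R\|(w,F)\|_{\cY_R}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:sep} applies to $w$ after multiplication by a cutoff equal to $1$ near $\overline B$. It shows that \eqref{eq:Y} is uniquely solvable and that $\|Z\|_W+\|TZ\|\le C_R\|(w,F)\|_{\cY_R}$. The right-hand side of \eqref{eq:Y} vanishes on $V(\Gamma\setminus\overline B)$. As in the previous proof it follows that $Y=HTY$ outside $B$, hence $Z=h^-TZ$ there.

We have $w+Z=Y+(w-\tilde w)$. By Lemma \ref{lem:sep}(iii), $\chi(w-\tilde w)\in H^1_0(\Gamma\setminus\overline B)\subset H^1_0(P)$ for $\chi\in C_c^\infty(B_R)$. Let $\phi\in C_c^\infty(P\cap B_R)$ and $\phi'=\inn HT\phi+\out\phi$. Then $\phi'\in V(\Gamma)$ has compact support in $B_R$, and $(\tilde w,\phi')=2\langle Tw,T\phi\rangle$ by Lemma \ref{lem:sep}(ii)--(iii). Hence
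\[
 (w-\tilde w,\phi)=(w-\tilde w,\phi')=\int F\phi'-2\langle Tw,T\phi\rangle .
\]
Adding \eqref{eq:Y} gives $(w+Z,\phi)=\int F\phi$.

Finally, $Z$ is the difference of a $P$-solution and a $\Gamma$-solution in $B_R$. So \eqref{eq:sup} bounds it for $|X|\le\sqrt R$, and \eqref{eq:supH} bounds it for $|X|\ge\sqrt R$.
\end{proof}

\begin{lemma}\label{lem:K}
For $O=\Omega$ or $P$, $R>1$, $e\ge0$ and $b\in\cH_e$, we have $\|\cK_Ob\|_\cX\le C_RR^e\|b\|$.
\end{lemma}

\begin{proof}
For $P$, apply Lemma \ref{lem:in} to $(h^+b,0)$, whose norm in $\cY_R$ is at most $C_RR^e\|b\|$. For $\Omega$, only the uniform bound needs proof. Choose $R_1>1$ with $\Omega\subset B_{R_1}$. We have $\cK_\Omega b=H\cR_\Omega b$ in $B$ and $\cK_\Omega b=-Hb$ outside $B_{R_1}$. So \eqref{eq:supH} applies for $|x|\le R^{-1/2}$ and for $|x|\ge R_1$. In between we apply \eqref{eq:sup} to the $\Omega$-solution $h^-b+\cK_\Omega b$ and to the $\Gamma$-solution $h^-b$. Their $L^2$ norms on $\{1/R<|x|<2R_1\}$ are at most $C_RR^e\|b\|$.
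\end{proof}

\subsection{Representation of the solution}
We omit the argument $\eps$ of $D^\pm$ and put $\cA(\eps)=\cR_PD^+\cR_\Omega D^-$. By \eqref{eq:contr},
\[
 \|\cA(\eps)\|\le\eps^{2\nu_1}<1\qquad\text{for all }0<\eps<1 .
\]
We can therefore define
\[
 M^-(\eps)=D^-(I-\cA(\eps))^{-1},\qquad M^+(\eps)=D^+\cR_\Omega M^-(\eps).
\]

\begin{proposition}\label{prop:rep}
Let $0<\eps<1$ and $Z=\cZ(u_0(\eps\,\cdot),\eps^2f(\eps\,\cdot))$. Put
\begin{equation}\label{eq:uU}
 u(\eps)=\cK_\Omega M^-(\eps)TZ,\qquad U(\eps)=Z+\cK_PM^+(\eps)TZ .
\end{equation}
Then
\begin{equation}\label{eq:split}
 u_\eps(x)=u_0(x)+u(\eps)(x)+U(\eps)(x/\eps),\qquad x\in\R^n .
\end{equation}
\end{proposition}

\begin{proof}
Call $v$ the right-hand side of \eqref{eq:split}. Let $b=(I-\cA(\eps))^{-1}TZ$ and
\[
 w=u_0(\eps\,\cdot)+h^+D^+\cR_\Omega D^-b .
\]
Then $(w,\eps^2f(\eps\,\cdot))\in\cY_R$ for $1<R<1/\eps$, and $U(\eps)=\cZ(w,\eps^2f(\eps\,\cdot))$. Moreover $TU(\eps)=TZ+\cA(\eps)b=b$.

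For $|x|>\eps$, Lemma \ref{lem:in} and \eqref{eq:D} give $U(\eps)(x/\eps)=(h^-D^-b)(x)$. So $v=u_0+(h^-+\cK_\Omega)D^-b$ is an $\Omega$-solution with source $f$ in $\{|x|>\eps\}$, by Lemma \ref{lem:out}.

For $|X|<1/\eps$, Lemma \ref{lem:out} and \eqref{eq:D} give $v(\eps X)=w(X)+U(\eps)(X)$. So $v$ is an $\eps P$-solution with source $f$ in $B$, by Lemma \ref{lem:in}.

The two regions cover $\R^n$, and $\Omega_\eps$ coincides with $\Omega$ in the first and with $\eps P$ in the second. Thus $v\in H^1_0(\Omega_\eps)$ and $-\Delta v=f$ in $\Omega_\eps$.
\end{proof}

\section{The convergent expansion}\label{s:3}

\subsection{Expansion of the multiple reflections}

\begin{lemma}\label{lem:E}
For all $0<\theta<1$ we have $\sum_{e\in E}\theta^e<\infty$.
\end{lemma}

\begin{proof}
The sum is at most $\prod_{\lambda_j>0}(1-\theta^{\lambda_j})^{-1}\prod_j(1-\theta^{\lambda_j^*})^{-1}$, which is finite by \eqref{eq:weyl}.
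\end{proof}

\begin{lemma}\label{lem:M}
There are operators $M_e^\pm:\cH\to\cH_e$, $e\in E$, such that
\[
 M^\pm(\eps)=\sum_{e\in E}\eps^eM_e^\pm\quad(0<\eps<1),\qquad\|M_e^\pm\|\le1+\frac e{2\nu_1}.
\]
Moreover $M_e^+=0$ for $e<2\nu_1$.
\end{lemma}

\begin{proof}
We complexify $\cH$ and put $\eps=\re^{-z}$ with $\operatorname{Re}z>0$. Let $\Pi_j$ be the orthogonal projection on $\psi_j$. By \eqref{eq:weyl}, the series $D^+=\sum\re^{-\lambda_jz}\Pi_j$ and $D^-=\sum\re^{-\lambda_j^*z}\Pi_j$ converge absolutely in operator norm. For fixed $k\ge0$ we may thus multiply out:
\[
 D^-\cA^k=\sum_{e\in E}\re^{-ez}M_{k,e},
\]
with absolute convergence, uniformly on vertical lines. The range of $M_{k,e}$ lies in $\cH_e$, and $M_{k,e}=0$ if $e<2k\nu_1$.

By \eqref{eq:contr}, $\|D^-\cA^k\|\le1$ in the whole half-plane. For $s>0$ we have
\[
 \re^{-es}M_{k,e}=\lim_{t\to\infty}\frac1{2t}\int_{-t}^t\re^{iey}\,(D^-\cA^k)\big|_{z=s+iy}\,dy .
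\]
Letting $s\to0$ we find $\|M_{k,e}\|\le1$. Put $M_e^-=\sum_kM_{k,e}$; this sum has at most $1+e/(2\nu_1)$ nonzero terms. By Lemma \ref{lem:E}, $\sum_{k,e}\eps^e\|M_{k,e}\|<\infty$ for all $0<\eps<1$, so the Neumann series for $M^-(\eps)$ may be rearranged. The same argument applies to $D^+\cR_\Omega D^-\cA^k$, whose exponents are at least $2(k+1)\nu_1$.
\end{proof}

\subsection{Convergent expansion of the solution}
With $Z_\kappa=\cZ(\Phi_\kappa,F_\kappa)$ we define
\begin{equation}\label{eq:coef}
 u_{e\kappa}=\cK_\Omega M_e^-TZ_\kappa,\qquad U_{0\kappa}=Z_\kappa,\qquad U_{e\kappa}=\cK_PM_e^+TZ_\kappa\quad(e>0).
\end{equation}
We write $\bU(\eps)=(u(\eps),U(\eps))$ and $\bU_{e\kappa}=(u_{e\kappa},U_{e\kappa})$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:f} and $\nu_1>0$. For every $R>1$ there is $C_R$ such that
\begin{equation}\label{eq:bound}
 \|\bU_{e\kappa}\|_{\cX\times\cX}\le C_R\,R^{\,e+|\kappa|},\qquad(e,\kappa)\in E\times\gA .
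\end{equation}
For every $0<\eps<1$, the solution of \eqref{eq:pb} is given by \eqref{eq:split} with
\begin{equation}\label{eq:main}
 \bU(\eps)=\sum_{(e,\kappa)\in E\times\gA}\eps^e\sE_\kappa(\eps)\,\bU_{e\kappa},
\end{equation}
and this series converges normally in $\cX\times\cX$.
\end{theorem}

Since $\|U(\cdot/\eps)\|_\cX\le\|U\|_\cX$, the resulting series for $u_\eps-u_0$ converges normally in $H^1(\Omega_\eps)$ and in $L^\infty(\Omega_\eps)$.

\begin{proof}
Theorem \ref{th:corner} and Lemma \ref{lem:in}, with the radii $\sqrt R<R$, give $\|Z_\kappa\|_\cX+\|TZ_\kappa\|\le CR^{|\kappa|}$. Lemmas \ref{lem:K} and \ref{lem:M} show that $\cK_OM_e^\pm:\cH\to\cX$ has norm at most $C(1+e)R^{e/2}$. This proves \eqref{eq:bound}.

Given $\eps<1$, choose $R>1$ with $\eps R<1$. Normal convergence follows from \eqref{eq:bound}, \eqref{eq:Ek} and Lemma \ref{lem:E}. By \eqref{eq:corner}, the function $Z$ of Proposition \ref{prop:rep} equals $\sum\sE_\kappa(\eps)Z_\kappa$. Inserting this and Lemma \ref{lem:M} in \eqref{eq:uU} gives \eqref{eq:main}.
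\end{proof}

\begin{remark}
If $f=0$ in $B$, only the indices $[j]$ occur. Then \eqref{eq:main} is a generalized power series with exponents in $E$, as in \cite{CDDM24}, and it converges on the whole range. If $n\ge3$ and $G=\Sp$, the $\lambda_j$ are integers, and $f_{jm}=0$ for all pairs because $F_m$ is orthogonal to spherical harmonics of degree $m$. So for an arbitrary compact interior hole we get an ordinary power series of radius at least $1$.
\end{remark}

\begin{corollary}\label{cor:io}
Let $0<\rho\le1\le R$.
\begin{itemize}
\item[(i)] For $\eps<\rho$ we have the outer expansion, normally convergent in $H^1\cap L^\infty(\Omega\setminus\overline B_\rho)$,
\[
 u_\eps-u_0=\sum_{e,\kappa}\eps^e\sE_\kappa(\eps)\,(h^-+\cK_\Omega)M_e^-TZ_\kappa .
\]
\item[(ii)] For $\eps<1/R$ we have the inner expansion, normally convergent in $H^1\cap L^\infty(P\cap B_R)$,
\[
 u_\eps(\eps\,\cdot)=\sum_\kappa\sE_\kappa(\eps)(\Phi_\kappa+Z_\kappa)+\sum_{e,\kappa}\eps^e\sE_\kappa(\eps)\,(h^++\cK_P)M_e^+TZ_\kappa .
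\]
\end{itemize}
If $\Omega$, respectively $P\cap B_{R''}$ for some $R''>R$, is Lipschitz, the convergence also holds in $H^s$ for all $s<\frac32$.
\end{corollary}

\begin{proof}
The formulas come from the proof of Proposition \ref{prop:rep}. Choose $\eps<\rho'<\rho$ in case (i) and $R<R'<1/\eps$ in case (ii). For $b\in\cH_e$, the $H^1$ norm of $h^-b$ on bounded parts of $\{|x|>\rho'\}$ is at most $C\rho'^{-e}\|b\|$, and that of $h^+b$ on $B_{R'}$ is at most $CR'^{\,e}\|b\|$. With Theorem \ref{th:corner} and the bounds of the previous proof, this gives normal convergence in $H^1$ on these larger sets. The coefficients are $\Omega$-solutions, respectively $P$-solutions, so \eqref{eq:sup} gives uniform convergence. For the last claim, multiply them by a cutoff and use that $\|v\|_{H^s(O)}\le C\|\Delta v\|_{L^2(O)}$ for $v\in H^1_0(O)$, $O$ bounded Lipschitz and $s<\frac32$ \cite{JK}.
\end{proof}

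\subsection{The ungrouped series}
In \eqref{eq:main}, split each $\sE_{jm}$ with $\lambda_j\neq m$ into its two powers, and collect equal exponents. Each exponent receives finitely many contributions. We obtain the \emph{ungrouped series}
\begin{equation}\label{eq:plain}
 \sum_{\beta\in\gB}\eps^\beta\big(\bU_\beta+\bU'_\beta\log\eps\big),\qquad\gB=E+\N .
\end{equation}
Let $\bU^{[N]}(\eps)$ be its partial sum over $\beta<N$. The next theorem shows in particular that \eqref{eq:plain} is the asymptotic expansion of $\bU(\eps)$, so its coefficients do not depend on how we grouped terms.

\begin{theorem}\label{th:step}
There are numbers $N_k\in[k,k+1]$, $k\in\N$, depending only on $\Gamma$, with the following property. For every $\theta<1$ there is $C_\theta$ such that
\[
 \|\bU(\eps)-\bU^{[N_k]}(\eps)\|_{\cX\times\cX}\le C_\theta\,(\eps/\theta)^{N_k}\qquad\text{for all }k\in\N,\ 0<\eps\le\theta .
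\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:E}, $\sum_{\beta\in\gB}\theta^\beta<\infty$ for all $\theta<1$. So $\gB\cap[k,k+1]$, which contains $k$ and $k+1$, has $\re^{o(k)}$ elements. Let $N=N_k$ be the midpoint of its longest gap. The distance $s=s_k\le\frac12$ from $N$ to $\gB$ satisfies $1/s_k=\re^{o(k)}$.

The remainder is $\sum r_{e\kappa}\bU_{e\kappa}$, where $r_{e\kappa}$ is the part of $\eps^e\sE_\kappa(\eps)$ with exponents above $N$. It vanishes unless $e+|\kappa|>N-\frac12$. There are two cases.

If $e+|\kappa|>N$, then $e+|\kappa|\ge N+s$, and \eqref{eq:Ek} gives $|r_{e\kappa}|\le2s^{-1}\eps^{e+|\kappa|-s}$.

Otherwise $\kappa=(j,m)$, and $N$ lies between $e+m$ and $e+\lambda_j$. Then $|\lambda_j-m|\ge2s$, so $|r_{e\kappa}|\le s^{-1}\eps^\beta$, where $\beta$ is the larger of these two exponents.

In both cases $|r_{e\kappa}|\le2s^{-1}\eps^{\beta'}$ with $\beta'\ge\max\{N,e+|\kappa|-\frac12\}$. For $\eps\le\theta$ the remainder is therefore at most
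\[
 2s^{-1}(\eps/\theta)^N\sum_{e+|\kappa|>N-1/2}\theta^{e+|\kappa|-1/2}\|\bU_{e\kappa}\|_{\cX\times\cX}
 \le C\,s^{-1}\theta^{N/2}(\eps/\theta)^N,
\]
by normal convergence at $\sqrt\theta$. The factor $s_k^{-1}\theta^{N_k/2}$ is bounded in $k$.
\end{proof}

We now define the \emph{resonance index} $\delta\in[0,\infty]$ of the cone:
\begin{equation}\label{eq:delta}
 \delta=\limsup_{m\to\infty}\frac{\log(1+d_m)}m,\qquad
 d_m=\sup_{F}\ \sup_{\lambda_j\ne m}\frac{\big|\int_GF\psi_j\big|}{|\lambda_j-m|}.
\end{equation}
Here $F$ runs over the homogeneous polynomials of degree $m-2$ with $\|F\|_{L^\infty(\Sp)}\le1$.

\begin{theorem}\label{th:sharp}
Let $\Gamma$ be any cone with $\nu_1>0$.
\begin{itemize}
\item[(i)] For all $\Omega$, $P$, $f$ and $0<\eps<\re^{-\delta}$, the series \eqref{eq:plain} converges normally to $\bU(\eps)$.
\item[(ii)] For $\Omega=\Gamma\cap B$, $P=\Gamma\setminus\overline B$ and $f=x_1x_2$, the terms of \eqref{eq:main} and of \eqref{eq:plain} are unbounded for every $\eps>1$.
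\item[(iii)] Let $\delta>0$. Assume either that $P=\Gamma\setminus\overline B$, or that $\Gamma$ is a plane sector, $P\subset\Gamma$, and $(\Gamma\setminus P)\setminus B_\rho$ has positive area for all $\rho<1$. Then for every $\Omega$ there is an $f$ satisfying \eqref{eq:f} such that the terms of \eqref{eq:plain} are unbounded for every $\eps>\re^{-\delta}$.
\end{itemize}
Thus the largest radius of normal convergence valid for all data is $1$ for \eqref{eq:main} and $\re^{-\delta}$ for \eqref{eq:plain}.
\end{theorem}

\begin{proof}
(i) For a pair $\kappa=(j,m)$ we have $Z_\kappa=-f_{jm}(\lambda_j^*+m)^{-1}\cK_P\psi_j$. The proof of \eqref{eq:bound} then gives $\|\bU_{e\kappa}\|\le C_R|f_{jm}|R^{e+m}$. If $\lambda_j\ne m$, each of the two terms obtained by splitting has norm at most
\[
 C_R\,d_m\|F_m\|_{L^\infty(\Sp)}R^{e+m}\eps^{e+m-1/2}.
\]
This is summable over $e$ and all pairs when $\eps<\re^{-\delta}$ and $R$ is close to $1$. So the split series converges absolutely and may be rearranged.

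In (ii) and (iii) we bound from below the $\cH$ norm of the trace of the fast component. Each fast coefficient has the form $h^-b$ outside $B$, so this norm is at most its energy norm on $P\setminus\overline B$.

(ii) Here $f=F_4$. There is a $j$ with $\lambda_j\ge2$ and $f_{j4}\neq0$. Otherwise $f|_G$ would be a finite combination of eigenfunctions with $\mu_j<2n$. Since $-\Delta_\Sp f=2nf$, this would force $f=0$ on $G$, which is false.

Elements of $V(\Omega)$ and $V(P)$ have zero trace on $\Sp$. So $\cR_\Omega=\cR_P=-I$, $\cA(\eps)\psi_j=\eps^{2\nu_j}\psi_j$, and $TZ=-Tu_0(\eps\,\cdot)$. The $j$-th component of $u_0$ vanishes at $r=1$, hence equals $-f_{j4}(\lambda_j^*+4)^{-1}\sE_{j4}(r)$. The $j$-th component of $TU(\eps)$ is therefore
\[
 \frac{f_{j4}}{\lambda_j^*+4}\,\sE_{j4}(\eps)\sum_{k\ge0}\eps^{2k\nu_j}.
\]
As $|4-\lambda_j|<2\nu_j$, no two terms cancel. Both series thus have coefficients of arbitrarily high order whose norms are bounded below.

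(iii) Let $\eta=\min\{\frac14,2\nu_1\}$, and call a pair \emph{close} if $0<|\lambda_j-m|<\eta$. Let $b_m$ be the trace of the fast component of $\bU_m$. By \eqref{eq:bound}, \eqref{eq:Ek} and Lemma \ref{lem:E}, the indices other than close pairs contribute to $b_m$ a vector $t_m$ with $\|t_m\|\le C_RR^m$ for all $R>1$. The same bound holds for $\bU'_m$.

If $\kappa=(j,m')$ is a close pair, $U_{e\kappa}$ depends on $f$ only through $F_{m'}$. It contributes to $b_m$ only if $e+m'=m$ or $e+\lambda_j=m$. For $e=0$ this forces $m'=m$. For $e>0$ we have $U_{e\kappa}=0$ unless $e\ge2\nu_1$, and then $m'<m$. Hence
\[
 b_m=\cR_P\,x_m(F_m)+y_m+t_m,\qquad
 x_m(F)=\sum_{j:\ (j,m)\text{ close}}\frac{\int_GF\psi_j}{(\lambda_j^*+m)(\lambda_j-m)}\,\psi_j,
\]
where $y_m$ depends only on $F_2,\dots,F_{m-1}$ and the geometry.

We claim that $\|\cR_Px_m(F)\|\ge\re^{-o(m)}\|x_m(F)\|$. If $P=\Gamma\setminus\overline B$, this is clear since $\cR_P=-I$. In a plane sector of opening $\omega$, the $\lambda_j=j\pi/\omega$ are at least $\frac12$ apart, so $x_m(F)$ is a multiple of a single $\psi_j$. Since $P\subset\Gamma$, Lemma \ref{lem:sep} shows that $\cK_Pa$ is orthogonal to $V(P)$. Also $\nabla\cK_Pa=-\nabla Ha$ a.e.\ outside $P$. Therefore
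\[
 -2\langle a,\cR_Pa\rangle=-(Ha,\cK_Pa)=\|\nabla\cK_Pa\|_{L^2}^2\ge\int_{\Gamma\setminus P}|\nabla Ha|^2 .
\]
For $a=\psi_j$ we have $\|a\|^2=\lambda_j$ and $|\nabla Ha|^2=\frac2\omega\lambda_j^2r^{2\lambda_j-2}$ in $\Gamma\cap B$. So $\|\cR_P\psi_j\|\ge c_\rho\rho^{2\lambda_j}\|\psi_j\|$ with $c_\rho>0$, for every $\rho<1$. This proves the claim.

Choose polynomials $p_m$ that realize at least half of the supremum $d_m$. When $d_m$ is large, the corresponding $(j,m)$ is a close pair, so $\|x_m(p_m)\|\ge c\,d_m/m$. Put $F_m=\pm m^{-2}p_m$, choosing the signs recursively so that
\[
 \|\cR_Px_m(F_m)+y_m\|\ge\|\cR_Px_m(F_m)\| .
\]
This is possible by the triangle inequality. Let $f=\sum F_m$ in $B$ and $f=0$ outside $B$. This function is bounded and satisfies \eqref{eq:f}. Since $\delta>0$, the terms $t_m$ and $\bU_m'$ are negligible, and $\limsup m^{-1}\log\|b_m\|\ge\delta$. This proves (iii).
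\end{proof}

\section{Interior holes in the plane}\label{s:4}

It remains to treat $n=2$ and $G=\Sp$. The constant mode $\psi_1$ is then not damped by the change of scale. The pattern is the complement of a compact set $K\subset\overline B$. If $K$ has zero capacity, $u_\eps=u_0$. We assume that it has positive capacity. By the Poincar\'e inequality for functions vanishing on such a set \cite{Ma}, $(\cdot,\cdot)$ again defines an equivalent norm on $V(P)$, as it does on $V(\Omega)$.

Let $[v]$ be the mean of $v$ over $\Sp$, let $\cH^\circ\subset\cH$ consist of the functions of mean zero, and let $T^\circ v=Tv-[v]$. We now write $T_O^*$ for the adjoint of $T^\circ:V(O)\to\cH^\circ$. On $\cH^\circ$ we put $\cK_O=2T_O^*-H$, $\cR_O=T^\circ\cK_O$ and $D=D^+=D^-$, and we define $\cZ$ as before. Then \eqref{eq:contr} and Lemmas \ref{lem:out}--\ref{lem:K} hold with the same proofs, for $b\in\cH^\circ$. The only change is that $\cK_\Omega b=h^+\cR_\Omega b+[\cK_\Omega b]$ in $B$.

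For $O=\Omega$ or $P$ define $g_O\in V(O)$ by $(g_O,\phi)=2\pi[\phi]$ for all $\phi\in V(O)$. Put
\[
 \gamma_O=[g_O]=\tfrac1{2\pi}\|\nabla g_O\|_{L^2}^2,\qquad\gamma=\gamma_\Omega+\gamma_P\ge0,\qquad\xi_O=T^\circ g_O .
\]
Taking $\phi=2T_O^*b$ gives
\begin{equation}\label{eq:mean}
 [\cK_Ob]=\tfrac1\pi\langle b,\xi_O\rangle,\qquad b\in\cH^\circ .
\end{equation}
As in Lemma \ref{lem:out}, $g_\Omega=HTg_\Omega$ in $B$ and $g_P=HTg_P$ outside $B$. Integration by parts shows that $g_\Omega+\log_+(1/|x|)$ is an $\Omega$-solution in $\R^2\setminus\{0\}$, and that $g_P+\log_+|X|$ is a $P$-solution in $\R^2$, both with source $0$. These are Green functions; in particular $\re^{-\gamma_P}$ is the logarithmic capacity of $K$. By \eqref{eq:sup} and \eqref{eq:supH}, $g_O\in\cX$.

\begin{theorem}\label{th:plane}
Assume \eqref{eq:f}. There are polynomials $u_k(\tau)$, $U_k(\tau)$ with coefficients in $\cX$, and real polynomials $\alpha_k(\tau)$, such that for every $R>1$
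\[
 \|u_k(\tau)\|_\cX+\|U_k(\tau)\|_\cX+|\alpha_k(\tau)|\le C_RR^k,
\]
locally uniformly on $\{\tau\ge0,\ \gamma\tau\le1\}$, and such that for every $0<\eps<1$
\[
 u_\eps(x)=u_0(x)+\sum_{k\ge0}\eps^k\Big(u_k(\tau)(x)+U_k(\tau)(x/\eps)+\alpha_k(\tau)\,\ell_\eps(x)\Big).
\]
Here $L=\log(1/\eps)$, $\tau=1/(L+\gamma)$ and $\ell_\eps(x)=\min\{\log_+(1/|x|),L\}$.
\end{theorem}

\begin{proof}
Let $Z=\cZ(u_0(\eps\,\cdot),\eps^2f(\eps\,\cdot))$. For unknowns $a,b\in\cH^\circ$ and $\alpha\in\R$ put
\begin{equation}\label{eq:ans}
 u=\cK_\Omega Db+\alpha g_\Omega,\qquad \widetilde U=Z+\cK_PDa-\alpha g_P,\qquad U=\widetilde U-[\widetilde U],
\end{equation}
and $v=u_0+u+U(\cdot/\eps)+\alpha\ell_\eps$. Suppose that
\begin{equation}\label{eq:cond}
 T^\circ u=a,\qquad TU=b,\qquad [u]+\alpha L=[\widetilde U].
\end{equation}
Then, for $|x|>\eps$ and $|X|<1/\eps$ respectively,
\begin{align*}
 v&=u_0+(h^-+\cK_\Omega)Db+\alpha\big(g_\Omega+\log_+(1/|x|)\big),\\
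 v(\eps\,\cdot)&=\big(u_0(\eps\,\cdot)+Z\big)+(h^++\cK_P)Da-\alpha\big(g_P+\log_+|X|\big).
\end{align*}
So $v=u_\eps$, as in Proposition \ref{prop:rep}.

On $\cH^\circ\times\cH^\circ$ put $\mathbf x=(a,b)$, $\mathbf{Dx}=(Db,Da)$, $\mathbf R=\operatorname{diag}(\cR_\Omega,\cR_P)$ and $\xi=(\xi_\Omega,-\xi_P)$. By \eqref{eq:mean}, the conditions \eqref{eq:cond} are equivalent to
\begin{equation}\label{eq:sys}
 \alpha=\tau\big([Z]-\tfrac1\pi\langle\mathbf{Dx},\xi\rangle\big),\qquad
 (I-\mathbf R_\tau\mathbf D)\mathbf x=\tau[Z]\,\xi+(0,T^\circ Z),
\end{equation}
where $\mathbf R_\tau=\mathbf R-\frac\tau\pi\langle\cdot,\xi\rangle\xi$.

Let $\mathbf T=\operatorname{diag}(T^\circ,T^\circ)$ on $V(\Omega)\times V(P)$, and $\mathbf g=(g_\Omega,-g_P)$. Then $\mathbf R=2\mathbf{TT}^*-I$, $\xi=\mathbf{Tg}$ and $\|\mathbf g\|^2=2\pi\gamma$. If $\tau\ge0$ and $\gamma\tau\le1$, the Cauchy--Schwarz inequality gives
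\[
 \tfrac\tau\pi\langle\mathbf x,\xi\rangle^2\le2\gamma\tau\|\mathbf T^*\mathbf x\|^2\le\langle(\mathbf R+I)\mathbf x,\mathbf x\rangle .
\]
Hence $-I\le\mathbf R_\tau\le\mathbf R\le I$, and $\mathbf R_\tau$ is a contraction.

Now regard $\tau$ as an independent parameter, and let $\eps$ be complex with $|\eps|<1$. The $\lambda_j$ are integers, so $\mathbf D$ is holomorphic in $\eps$, with norm $|\eps|$. As $f_{jm}=0$ for all pairs, Theorem \ref{th:corner} and Lemma \ref{lem:in} show that $Z$ is holomorphic in the unit disc, with values in $\cX$. Since
\[
 \|(I-\mathbf R_\tau\mathbf D)^{-1}\|\le(1-|\eps|)^{-1},
\]
the solution $(\mathbf x,\alpha)$ of \eqref{eq:sys} is holomorphic there too. Its Taylor coefficients are polynomials in $\tau$, because $\mathbf D$ vanishes at $\eps=0$. By Cauchy's estimates they are $O(R^k)$ for every $R>1$, locally uniformly in $\tau$. The $k$-th coefficient of $\mathbf{Dx}$ lies in $\cH_k\times\cH_k$, so Lemma \ref{lem:K} gives the same bounds in $\cX$ for the coefficients of $u$ and $U$ in \eqref{eq:ans}. Finally, $\tau=1/(L+\gamma)$ is admissible for all $0<\eps<1$.
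\end{proof}

The range is again optimal. For the data of Theorem \ref{th:sharp}(ii) one finds $\alpha=0$ and $TU=-\frac{\eps^2}{12(1+\eps^2)}\,x_1x_2$, whose Taylor series has radius $1$.

\appendix
\section{The resonance index of a plane sector}\label{app}

\begin{proposition}
Let $\Gamma$ be the plane sector of opening $\omega\in(0,2\pi]$. If $\omega/\pi$ is rational, then $\delta=0$. Otherwise
\[
 \delta=\limsup_{m\to\infty}\frac1m\log\frac1{|\sin m\omega|}.
\]
\end{proposition}

\begin{proof}
Here $\lambda_j=j\pi/\omega$ and $\psi_j=\sqrt{2/\omega}\,\sin\lambda_j\vartheta$. In the rational case the nonzero numbers $|\lambda_j-m|$ are bounded below, so $d_m$ is bounded.

In the irrational case, $|\sin m\omega|\le\omega|\lambda_j-m|$ gives $d_m\le C/|\sin m\omega|$. Conversely, take any sequence of integers $m\to\infty$ with $\sin m\omega\to0$, and choose $j$ with $\omega|\lambda_j-m|\le\frac\pi2|\sin m\omega|$. Along this sequence
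\[
 \Big|\int_0^\omega\re^{i(m-2)\vartheta}\sin\lambda_j\vartheta\,d\vartheta\Big|\longrightarrow\frac12\Big|\int_0^\omega\re^{-2i\vartheta}d\vartheta\Big|=\frac{|\sin\omega|}2>0 .
\]
Taking for $F$ the real or the imaginary part of $(x_1+ix_2)^{m-2}$, we get $d_m\ge c/|\sin m\omega|$ for large $m$ in the sequence.
\end{proof}

Thus, for irrational $\omega/\pi$, the number $\re^{-\delta}$ is the radius of convergence of $\sum x^m/\sin m\omega$. By \cite[Lemma B.3]{CDDM17}, it equals $1$ unless $\pi/\omega$ is an exponential Liouville number, and it vanishes exactly when $\pi/\omega$ is a super-exponential Liouville number, in the sense of \cite[Definition B.1]{CDDM17}. For these last angles, Theorem \ref{th:sharp}(iii) shows that in every geometry of \cite{CDDM17} some analytic right-hand side makes the ungrouped series diverge for all $\eps>0$. Theorem \ref{th:step} shows that its partial sums at the levels $N_k$ still converge for all $\eps<\eps_0$.

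\end{document}
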